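\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\Sym{\mathfrak{S}}
\newcommand\RR{\mathscr{R}}
\newcommand\R[1][\beta]{\RR_{#1}^{\Lambda}}
\newcommand\HH{\mathscr{H}}
\newcommand\BB{\mathcal{B}}
\newcommand\ba{\mathbf{a}}
\newcommand\sch{\mathsf{s}}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{examp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{On monomial bases of cyclotomic quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

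\begin{document}

\begin{abstract}
In this paper we consider monomial bases of the cyclotomic quiver Hecke algebras $\R$ of arbitrary symmetrizable type. We construct an explicit finite set of monomials which always spans $\R$. We show that it is a basis, over every field, provided that each simple root satisfies one of two linear inequalities. This covers every $\beta$ when $\Lam$ is large, and every $\Lam$ when the multiplicities in $\beta$ are small, and it extends the monomial bases of Hu--Liang and Hu--Shi. We also prove that in general $\R$ has no monomial basis independent of the ground field, so that a question of Hu and Liang has a negative answer in this form. Counterexamples exist for every quiver with a multiple edge, and they show that neither inequality can be weakened by one. The smallest possible height of a counterexample is five, and it is attained in type $A_1^{(1)}$.
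\end{abstract}

\maketitle

\section{Introduction}

The quiver Hecke algebras $\RR_\beta$ of Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou} are graded relatives of the affine Hecke algebras of type $A$. Their cyclotomic quotients $\R$ categorify the integrable highest weight modules, see \cite{KK}. Ariki and Koike \cite{AK} showed that a basis of a cyclotomic Hecke algebra is obtained by bounding the exponents in a monomial basis of the affine Hecke algebra. Their bounds involve neither the ground field nor the parameters. The algebra $\RR_\beta$ also has a monomial basis, but little is known about which monomials should be kept in $\R$. The closest results are the following.
\begin{enumerate}
\item Hu and Liang \cite{HL} proved that the elements $\psi_wy_1^{a_1}\cdots y_n^{a_n}$, with $w\in\Sym_n$ and $0\leq a_t\leq\ell-t$, form a basis of the cyclotomic nilHecke algebra $\HH_{\ell,n}^{(0)}$. This is the case where $\beta$ is a multiple of one simple root.
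\item Hu and Shi \cite{HS} found a closed formula for the graded dimension of $\R$. They used it to give monomial bases of $e(\mu)\R e(\nu)$ when equal letters of $\mu$ are consecutive, and hence of $\R$ when $\beta$ is multiplicity free. They also treated all $\beta$ of height three.
\item Bases of cellular type are known in affine type $A$ and in several other cases, see \cite{HM}, \cite{Li} and \cite{MT}. In their elements two strands may cross twice, so they are not monomial bases.
\end{enumerate}

The general problem was posed in \cite{HL}, and it is noted in \cite{HS} that it is open even in type $A$.

\begin{ques}[{\cite[Question 1.1]{HL}}]\label{QA}
Does every cyclotomic quiver Hecke algebra admit an explicit monomial basis?
\end{ques}

To state our results we need some notation. Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with $I$ finite, and let $(-,-)$ be the invariant form. Let $\Lam$ be a dominant integral weight and let $\beta=\sum_ib_i\alpha_i$, where $b_i\in\N$, have height $n=\sum_ib_i$. We put
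$$
\ell_i:=\langle\Lam,\alpha_i^\vee\rangle,\qquad m_i:=\min\{-a_{ij}\mid a_{ij}<0,\ b_j>0\},\qquad I^\beta:=\Bigl\{\nu\in I^n\Bigm|\sum_t\alpha_{\nu_t}=\beta\Bigr\},
$$
where $\min\emptyset=\infty$. Let $K$ be a field. We fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)\in K[u,v]$ with $Q_{ii}=0$. For $i\neq j$ we require that the coefficient of $u^{-a_{ij}}$ is nonzero, and that $Q_{ij}$ is homogeneous of degree $-2(\alpha_i,\alpha_j)$ when $u,v$ have degrees $(\alpha_i,\alpha_i),(\alpha_j,\alpha_j)$.

\begin{dfn}
The cyclotomic quiver Hecke algebra $\R$ is the $K$-algebra generated by $\psi_1,\dots,\psi_{n-1}$, $y_1,\dots,y_n$ and orthogonal idempotents $e(\nu)$, $\nu\in I^\beta$, with sum $1$, subject to
$$\begin{aligned}
&y_ry_s=y_sy_r,\qquad y_re(\nu)=e(\nu)y_r,\qquad \psi_re(\nu)=e(s_r\nu)\psi_r,\qquad y_1^{\ell_{\nu_1}}e(\nu)=0,\\
&\psi_ry_s=y_s\psi_r\ \ (s\neq r,r+1),\qquad \psi_r\psi_s=\psi_s\psi_r\ \ (|r-s|>1),\\
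&(\psi_ry_{r+1}-y_r\psi_r)e(\nu)=(y_{r+1}\psi_r-\psi_ry_r)e(\nu)=\delta_{\nu_r\nu_{r+1}}e(\nu),\\
&\psi_r^2e(\nu)=Q_{\nu_r\nu_{r+1}}(y_r,y_{r+1})e(\nu),\\
&(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\nu)=\delta_{\nu_r\nu_{r+2}}
\frac{Q_{\nu_r\nu_{r+1}}(y_r,y_{r+1})-Q_{\nu_r\nu_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}e(\nu).
\end{aligned}$$
Here $s_r=(r,r+1)$ acts by place permutation. The grading is given by $\deg y_re(\nu)=(\alpha_{\nu_r},\alpha_{\nu_r})$ and $\deg\psi_re(\nu)=-(\alpha_{\nu_r},\alpha_{\nu_{r+1}})$.
\end{dfn}

\begin{dfn}
A \textbf{monomial} is a formal product of $\psi$'s and $y$'s, followed by some $e(\nu)$, in which the $\psi$'s spell a reduced expression. It is \textbf{standard} if all the $y$'s stand to the right of all the $\psi$'s. A \textbf{uniform monomial basis} of $\R$ is a set of monomials which gives a basis of $\R$ for every field $K$ and every choice of the $Q_{ij}$.
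\end{dfn}

The monomials span $\R$, so for fixed $K$ and $Q_{ij}$ some set of them is a basis. We therefore read Question \ref{QA} as asking for a rule which depends only on the Cartan matrix, $\Lam$ and $\beta$. The bases in (1) and (2) are uniform in this sense.

We shall construct, for all $\Lam$ and $\beta$, an explicit finite spanning set of monomials, and give a numerical criterion for it to be a basis (Theorem \ref{span}). Our first main result (Theorem \ref{mainthm1}) says that it is a uniform monomial basis whenever
\begin{equation}\label{cond}
\text{for each $i\in I$,}\qquad b_i\leq m_i+1\quad\text{or}\quad \ell_i\geq 2b_i-2-m_i .
\end{equation}
If the first inequality holds for all $i$, then the monomials can be taken to be standard. This is the case, for every type and every $\Lam$, when all $b_i\leq 2$. It is also the case when $\beta=n\alpha_i$, and there we recover exactly the basis of Hu and Liang.

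Our second main result (Theorem \ref{mainthm2}) says that Question \ref{QA}, read as above, has a negative answer. Suppose that
$$
a_{ij}=a_{ji}=-m\leq-2,\qquad \ell_i>m,\qquad \beta=(\ell_i+1)\alpha_i+\alpha_j .
$$
For the usual choice $Q_{ij}=\pm(u-v)^m$, no set of monomials is a basis of $\R$ in every characteristic. Over a fixed algebraically closed field, no set of monomials is a basis for every choice of $Q_{ij}$. Both statements allow arbitrary reduced expressions and arbitrary positions of the $y$'s. When $\ell_i=m+1$, each inequality in (\ref{cond}) fails by exactly one.

The paper is arranged as follows. In Section 2 we refine the bimodule decompositions of Kang and Kashiwara in Proposition \ref{generate}, and iterate the result to obtain our bases. In Section 3 we determine one idempotent truncation of $\R$ completely, and show that in its top degree every monomial is a multiple of a hook Schur polynomial. This gives the counterexamples. In Section 4 we compare the two main results. We obtain a necessary and sufficient condition for quivers without simple edges (Corollary \ref{iff}), we show that there is no counterexample of height at most four (Proposition \ref{four}), and we list what remains open.

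\bigskip
\section{A monomial basis of $\R$}

Let $R_n$ be the direct sum of the algebras $\R$ over all $\beta$ of height $n$. There is a unital homomorphism $R_{n-1}\to R_n$ which sends $e(\nu)$ to $\sum_ie(\nu,i)$ and every other generator to the generator of the same name. We suppress it from the notation. As usual, we picture a product of generators, read from right to left, as a diagram of $n$ strands coloured by $I$, in which $\psi_r$ is a crossing and $y_r$ is a dot. In a monomial any two strands cross at most once.

Let $e_n(i)\in R_n$ be the sum of the $e(\nu)$ with $\nu_n=i$. For $\mu\in I^n$ we set
$$
P(\mu):=e(\mu)R_n,\qquad M(\mu,i):=e(\mu)R_ne_n(i),\qquad \lam(\mu,k):=\ell_{\mu_k}-\sum_{t<k}a_{\mu_k\mu_t}.
$$
We regard $M(\mu,i)$ as a right $R_{n-1}$-module. We write $\mu\setminus k$ for the word obtained by deleting the $k$th letter of $\mu$. For a right $R_{n-2}$-module $X$ we put $F_jX:=X\otimes_{R_{n-2}}e_{n-1}(j)R_{n-1}$, so that $F_jP(\kappa)\cong P(\kappa,j)$.

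The next lemma is obtained by multiplying the bimodule isomorphisms of Kang and Kashiwara on the left by an idempotent.

\begin{lem}[{\cite[Theorems 5.1, 5.2]{KK}, see also \cite[Theorem 3.6]{SVV}}]\label{KKlem}
Let $\mu=(\mu',j)\in I^n$, $i\in I$ and $\lam:=\lam(\mu,n)$. Consider the map
$$
\sigma:F_jM(\mu',i)\to M(\mu,i),\qquad x\otimes x'\mapsto x\psi_{n-1}x',
$$
whose source is understood to be $0$ if $n=1$.

1) If $i\neq j$, then $\sigma$ is an isomorphism.

2) If $i=j$ and $\lam\geq0$, then $\sigma$ and the maps $x\mapsto e(\mu)y_n^ax$, $0\leq a<\lam$, give an isomorphism $F_iM(\mu',i)\oplus P(\mu')^{\oplus\lam}\cong M(\mu,i)$.

3) If $i=j$ and $\lam\leq0$, then $\sigma$ is surjective and $F_iM(\mu',i)\cong M(\mu,i)\oplus P(\mu')^{\oplus(-\lam)}$.
\end{lem}

As long as no $\lam(\mu,k)$ is negative, a basis can be obtained by iterating Lemma \ref{KKlem}. But negative values occur already for $\HH^{(0)}_{n,n}$ with $n\geq 3$. We shall remove many of them by averaging.

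\begin{dfn}\label{runs}
Let $\mu\in I^n$. Two positions of $\mu$ carrying the letter $i$ belong to the same \textbf{$i$-run} if no letter $j$ with $a_{ij}<0$ stands between them. Suppose that the run containing $k$ has $r$ elements, of which $k^-$ is the smallest and $k^+$ is the largest. The \textbf{number} of this run is
$$
N(\mu,k):=\lam(\mu,k^-)-r+1 .
$$
For $a\in\N$ we define
$$
g(\mu,k,a):=e(\mu)\,\psi_k\psi_{k+1}\cdots\psi_{k^+-1}\,y_{k^+}^a\,\psi_{k^+}\cdots\psi_{n-1}\in e(\mu)R_ne(\mu\setminus k,\mu_k).
$$
\end{dfn}

Put $d(\mu,\nu):=\dim e(\mu)R_ne(\nu)$. With $\lam(\mu,k)$ in place of $N(\mu,k)$, the following recursion is due to Hu and Shi \cite[Section 3]{HS}.

\begin{lem}\label{dimrec}
For $\mu,\nu\in I^n$ we have $d(\mu,\nu)=\sum_{k:\,\mu_k=\nu_n}N(\mu,k)\,d(\mu\setminus k,\nu\setminus n)$.
\end{lem}

\begin{proof}
Let $i=\nu_n$. By Lemma \ref{KKlem} and induction on $n$, we have
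$$
[M(\mu,i)]=\sum_{k:\,\mu_k=i}\lam(\mu,k)[P(\mu\setminus k)]
$$
in the split Grothendieck group of finite dimensional right $R_{n-1}$-modules. If $k,k'$ lie in the same run, then $\mu\setminus k$ and $\mu\setminus k'$ differ by interchanges of adjacent letters $i,j$ with $a_{ij}=0$. For such letters $Q_{ij}\in K^\times$, so $P(\mu\setminus k)\cong P(\mu\setminus k')$. Along a run $\lam(\mu,k)$ decreases in steps of $2$, so its mean value is $N(\mu,k)$. Hence we may replace $\lam(\mu,k)$ by $N(\mu,k)$. Now apply the additive function $X\mapsto\dim Xe(\nu\setminus n)$.
\end{proof}

The key point is that the same averaging can be carried out on generators, with no assumption on signs.

\begin{prop}\label{generate}
For any $\mu\in I^n$ and $i\in I$, the right $R_{n-1}$-module $M(\mu,i)$ is generated by the elements $g(\mu,k,a)$ with $\mu_k=i$ and $0\leq a<N(\mu,k)$.
\end{prop}

\begin{proof}
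Let $U(\mu)$ be the submodule generated by these elements.

We first reduce to the case where every $i$-run is an interval. Suppose that $\{\mu_t,\mu_{t+1}\}=\{i,j\}$ with $a_{ij}=0$. Left multiplication by $\psi_t$ is an isomorphism $M(\mu,i)\to M(s_t\mu,i)$. If $\mu_k=i$, then $N(s_t\mu,s_t(k))=N(\mu,k)$ and
$$
\psi_t\,g(\mu,k,a)=g(s_t\mu,s_t(k),a)\,x,
$$
where $x=\psi_t$ if $k>t+1$, $x\in K^\times$ if $k\in\{t,t+1\}$, and $x=\psi_{t-1}$ if $k<t$. Indeed, dots pass freely through crossings of different colours, and the braid relation on three strands coloured $i,i,j$ in any order has no correction term, because $Q_{ij}$ is constant. Thus $\psi_tU(\mu)\subseteq U(s_t\mu)$, and the assertion for $\mu$ implies the assertion for $s_t\mu$. Every word is obtained by such interchanges from a word whose $i$-runs are intervals.

Now assume that the $i$-runs of $\mu=(\mu',j)$ are intervals, and use induction on $n$. Write $M=M(\mu,i)$ and $U=U(\mu)$. Since $R_{n-2}$ commutes with $\psi_{n-1}$, the induction hypothesis shows that the image of $\sigma$ is generated by the elements
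\begin{equation}\label{oldgens}
e(\mu)g(\mu',k,a)\psi_{n-1},\qquad k<n,\quad \mu_k=i,\quad 0\leq a<N(\mu',k).
\end{equation}
If $j\neq i$, then these are exactly the generators of $U$, and $M=U$ by Lemma \ref{KKlem}.

Suppose that $j=i$. Let $\{p+1,\dots,n\}$ be the last $i$-run and let $N$ be its number. The generators of $U$ which belong to this run are
\begin{equation}\label{lastgens}
e(\mu)\psi_k\cdots\psi_{n-1}y_n^a,\qquad p<k\leq n,\quad 0\leq a<N.
\end{equation}
By Lemma \ref{KKlem}, $M$ is generated by the elements (\ref{oldgens}) and the elements $e(\mu)y_n^a$ with $0\leq a<\lam(\mu,n)$. The latter lie in $U$ because $\lam(\mu,n)\leq N$. For $k\leq p$ the elements (\ref{oldgens}) are generators of $U$. For $p<k<n$ we have $N(\mu',k)=N+1$, so $a\leq N$, and the element (\ref{oldgens}) is
$$
e(\mu)\psi_k\cdots\psi_{n-2}y_{n-1}^a\psi_{n-1}=e(\mu)\psi_k\cdots\psi_{n-1}y_n^a-\sum_{c=0}^{a-1}e(\mu)y_n^c\,\bigl(\psi_k\cdots\psi_{n-2}y_{n-1}^{a-1-c}\bigr).
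$$
The first term lies in $\psi_kM$ and the sum lies in $U$. Therefore
\begin{equation}\label{nakayama}
M=U+\sum_{p<t<n}\psi_tM .
\end{equation}

We claim that $\psi_tU\subseteq U$ for $p<t<n$. All crossings in the following computations are between strands of colour $i$. A generator of $U$ with $k\leq p$ has the form $g=e(\mu)x\psi_p\cdots\psi_{n-1}$ with $x\in R_p$, so $\psi_tg=g\psi_{t-1}$. For the generators (\ref{lastgens}) we have
$$
\psi_t\,g(\mu,k,a)=\begin{cases}
g(\mu,k,a)\psi_t,&\text{if $t<k-1$;}\\
g(\mu,k-1,a),&\text{if $t=k-1$;}\\
0,&\text{if $t=k$;}\\
g(\mu,k,a)\psi_{t-1},&\text{if $t>k$.}
\end{cases}
$$
This proves the claim. The operators $\psi_{p+1},\dots,\psi_{n-1}$ on $M$ satisfy the braid relations and have square zero, so every product of more than $\binom{n-p}{2}$ of them vanishes. Substituting (\ref{nakayama}) into itself repeatedly, we get $M=U$.
\end{proof}

\begin{lem}\label{slide}
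Suppose that $N(\mu,k')\geq N(\mu,k)-1$ whenever $k<k'$ and $\mu_k=\mu_{k'}=i$. Then $M(\mu,i)$ is generated by the elements $G(k,a):=e(\mu)\psi_k\cdots\psi_{n-1}y_n^a$ with $\mu_k=i$ and $0\leq a<N(\mu,k)$.
\end{lem}

\begin{proof}
For $\mu_k=i$ and $k\leq t\leq n$, put $G_t(k,a):=e(\mu)\psi_k\cdots\psi_{t-1}y_t^a\psi_t\cdots\psi_{n-1}$. If $t<n$, then
$$
G_t(k,a)=G_{t+1}(k,a)-\delta_{i,\mu_{t+1}}\sum_{c=0}^{a-1}G_{t+1}(t+1,c)\,\bigl(\psi_k\cdots\psi_{t-1}y_t^{a-1-c}\bigr).
$$
By descending induction on $t$, the difference $G_t(k,a)-G(k,a)$ lies in the submodule generated by the $G(k',c)$ with $k'>k$, $\mu_{k'}=i$ and $c<a$. If $a<N(\mu,k)$, then $c\leq N(\mu,k)-2<N(\mu,k')$. Since $g(\mu,k,a)=G_{k^+}(k,a)$, the lemma follows from Proposition \ref{generate}.
\end{proof}

Each $w\in\Sym_n$ has a unique factorization $w=d_nd_{n-1}\cdots d_1$ with $d_t=s_{k_t}s_{k_t+1}\cdots s_{t-1}$ and $1\leq k_t\leq t$. This is a reduced expression, and we use it to define $\psi_w$. For $\nu\in I^n$ let
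$$
\nu^{(t)}:=d_t\cdots d_1(\nu_1,\dots,\nu_t)\in I^t .
$$
Thus $\nu^{(t)}$ is obtained from $\nu^{(t-1)}$ by inserting $\nu_t$ at position $k_t$, and $\nu^{(n)}=w\nu$.

\begin{dfn}
For $w\in\Sym_n$, $\nu\in I^n$ and $\ba=(a_1,\dots,a_n)\in\N^n$, we define
$$
N_t(w,\nu):=N(\nu^{(t)},k_t),\qquad \psi_{w,\ba,\nu}:=g(\nu^{(n)},k_n,a_n)\cdots g(\nu^{(1)},k_1,a_1).
$$
For $\mu,\nu\in I^\beta$, let $\BB(\mu,\nu)$ be the family of all $\psi_{w,\ba,\nu}$ such that $w\nu=\mu$ and $0\leq a_t<N_t(w,\nu)$ for every $t$.
\end{dfn}

The element $\psi_{w,\ba,\nu}$ is a monomial. It is obtained from $\psi_we(\nu)$ by putting $a_t$ dots at a specified place on the $t$th strand.

\begin{thm}\label{span}
Let $\Lam$ and $\beta$ be arbitrary, and let $\mu,\nu\in I^\beta$. Then $\BB(\mu,\nu)$ spans $e(\mu)\R e(\nu)$. It is a basis if and only if
\begin{equation}\label{criterion}
\sum_{w\nu=\mu}\prod_{t=1}^nN_t(w,\nu)=\sum_{w\nu=\mu}\prod_{t=1}^n\max\{N_t(w,\nu),0\}.
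\end{equation}
In particular, it is a basis unless there are $w$ and $t$ with $w\nu=\mu$ and
\begin{equation}\label{bad}
N_1(w,\nu),\dots,N_{t-1}(w,\nu)>0>N_t(w,\nu).
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{generate},
$$
e(\mu)R_ne(\nu)=\sum_{k:\,\mu_k=\nu_n}\ \sum_{0\leq a<N(\mu,k)}g(\mu,k,a)\,e(\mu\setminus k)R_{n-1}e(\nu\setminus n).
$$
The spanning statement follows by induction on $n$. The left-hand side of (\ref{criterion}) is $d(\mu,\nu)$ by Lemma \ref{dimrec}, and the right-hand side is the number of members of $\BB(\mu,\nu)$. If (\ref{bad}) never occurs, then for each $w$ either all the $N_t(w,\nu)$ are positive or one of them is $0$. So (\ref{criterion}) holds term by term.
\end{proof}

\begin{lem}\label{firstrun}
Suppose that (\ref{bad}) holds and let $i=\nu_t$. Then the first $i$-run of $\nu^{(t)}$ has a positive number, and a later $i$-run has a negative number.
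\end{lem}

\begin{proof}
Call a word good if the first run of each of its letters has a positive number. Let $\kappa'$ be obtained from a good word $\kappa$ by inserting a letter $j$ at position $k$. For a letter other than $j$, the first run does not get larger and the value of $\lam$ at its start does not decrease, so its number stays positive. If $k$ is not in the first $j$-run of $\kappa'$, then that run is unchanged. If $k$ forms that run by itself, then $N(\kappa',k)\geq\ell_j\geq0$. Otherwise that run is the first $j$-run of $\kappa$ enlarged by $k$. Its number has dropped by one, so again $N(\kappa',k)\geq0$.

It follows that $\kappa'$ is good whenever $N(\kappa',k)\neq0$. By induction $\nu^{(1)},\dots,\nu^{(t)}$ are good. As $N(\nu^{(t)},k_t)<0$, the position $k_t$ lies in a later $i$-run.
\end{proof}

\begin{lem}\label{estimate}
Let $\kappa$ be obtained from a word in $I^\beta$ by deleting some letters. Let $N^1,\dots,N^p$ be the numbers of the $i$-runs of $\kappa$, from left to right.

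1) If $b_i\leq m_i+1$, then $N^t\geq N^s-1$ whenever $s<t$.

2) For $t\geq2$ we have $N^t\geq\ell_i+m_i-2b_i+2$.
\end{lem}

\begin{proof}
Let $r_1,\dots,r_p$ be the sizes of the runs, so that $\sum_sr_s\leq b_i$. Between two consecutive runs there is a letter $j$ with $-a_{ij}\geq m_i$. Hence $N^{s+1}-N^s\geq m_i-r_s-r_{s+1}$. Under the assumption of 1) this is at least $-1$, and for $t\geq s+2$ we get
$$
N^t-N^s\geq 2m_i-2(r_s+\dots+r_t)+r_s+r_t\geq2m_i-2b_i+2\geq0 .
$$
For 2), we have $N^t\geq\ell_i+m_i-2(b_i-r_t)-r_t+1$ and $r_t\geq1$.
\end{proof}

\begin{thm}\label{mainthm1}
Suppose that for each $i\in I$ we have $b_i\leq m_i+1$ or $\ell_i\geq2b_i-2-m_i$. Then
$$
\bigl\{\psi_{w,\ba,\nu}\bigm|w\in\Sym_n,\ \nu\in I^\beta,\ 0\leq a_t<N_t(w,\nu)\ \text{for all $t$}\bigr\}
$$
is a uniform monomial basis of $\R$. If $b_i\leq m_i+1$ for all $i$, then for every $\Lam$ so is
$$
\bigl\{\psi_wy_1^{a_1}\cdots y_n^{a_n}e(\nu)\bigm|w\in\Sym_n,\ \nu\in I^\beta,\ 0\leq a_t<N_t(w,\nu)\ \text{for all $t$}\bigr\}.
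$$
\end{thm}

\begin{proof}
By Lemma \ref{estimate}, either inequality excludes the conclusion of Lemma \ref{firstrun}. Hence (\ref{bad}) never occurs, and the first statement follows from Theorem \ref{span}.

If $b_i\leq m_i+1$ for all $i$, then Lemma \ref{slide} applies to every word $\nu^{(t)}$, by Lemma \ref{estimate}. We use it in place of Proposition \ref{generate} in the proof of Theorem \ref{span}. Since $y_t$ commutes with $R_{t-1}$, this shows that the second set spans $\R$. It has the same index set as the first, so it is a basis.
\end{proof}

\begin{rem}
If $\beta=n\alpha_i$, then $m_i=\infty$ and $N_t(w,\nu)=\ell_i-t+1$, and the second set is the basis of \cite{HL}. More generally, suppose that each letter of $\mu$ forms a single run. Then the same holds for each $\nu^{(t)}$ with $w\nu=\mu$. The above proof therefore gives a basis of standard monomials of $e(\mu)\R$, for all $\Lam$ and $\beta$. This includes the bi-weight spaces treated in \cite[Sections 5.1, 5.2]{HS}.
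\end{rem}

\bigskip
\section{Algebras with no uniform monomial basis}

The aim of this section is to show that some hypothesis is needed in Theorem \ref{mainthm1}, however the monomials are chosen. We fix $i,j\in I$ with $m:=-a_{ij}>0$, assume that $\ell:=\ell_i\geq1$, and put
$$
\beta:=(\ell+1)\alpha_i+\alpha_j,\qquad \nu:=(i^\ell,j,i),\qquad E:=e(\nu)\R e(\nu).
$$
Let $H:=\R[\ell\alpha_i]=\HH^{(0)}_{\ell,\ell}$. By \cite[Section 2]{HL}, $H$ is isomorphic to the algebra of $\ell!\times\ell!$ matrices over $K$, it has the basis $\{\psi_wy_1^{a_1}\cdots y_\ell^{a_\ell}\mid w\in\Sym_\ell,\ 0\leq a_t\leq\ell-t\}$, and $\HH^{(0)}_{\ell,\ell+1}=0$. Homogeneous symmetric polynomials of positive degree in $y_1,\dots,y_\ell$ are central and nilpotent in $H$, so they vanish. Thus $\prod_{k<\ell}(1-Ty_k)=\sum_{r\geq0}T^ry_\ell^r$ for an indeterminate $T$. In particular,
\begin{equation}\label{nonzero}
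y_\ell^{\ell-1}=\pm y_1\cdots y_{\ell-1}\neq0\quad\text{in $H$.}
\end{equation}
We write $Q:=Q_{ij}$ and define
$$
S:=K[u,z]/(Q(z,u)),\qquad \Delta:=\frac{Q(y_\ell,u)-Q(z,u)}{y_\ell-z}\in H\otimes S,
$$
where the quotient in $\Delta$ is formed in the polynomial ring.

\begin{lem}\label{corner}
1) There is a surjective homomorphism of graded algebras $\pi:H\otimes S\to E$ which sends each generator $x$ of $H$ to $xe(\nu)$, and sends $u,z$ to $y_{\ell+1}e(\nu),y_{\ell+2}e(\nu)$.

2) Every monomial which starts and ends at $\nu$ is equal to one of
$$
0,\qquad \pi(fu^pz^r),\qquad -\pi(f\Delta f'u^pz^r),
$$
where $f,f'$ are products of generators of $H$. The case which occurs, and $f,f',p,r$, depend only on the formal monomial.

3) $\dim E=(\ell!)^2\bigl(m\ell_j-a_{ji}\ell(m-1)\bigr)$.
\end{lem}

\begin{proof}
Since $\HH^{(0)}_{\ell,\ell+1}=0$, we have $e(i^{\ell+1},j)=0$, and hence $\psi_{\ell+1}e(\nu)=0$. Therefore $Q(y_{\ell+2},y_{\ell+1})e(\nu)=\psi_{\ell+1}^2e(\nu)=0$, so $\pi$ is well defined. The braid relation gives
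\begin{equation}\label{braid}
\psi_\ell\psi_{\ell+1}\psi_\ell e(\nu)=-\pi(\Delta).
\end{equation}

Consider a monomial which starts and ends at $\nu$. If its $j$-strand ever reaches position $\ell+2$, then it is zero. If the $j$-strand crosses no other strand, then it has the second form in 2). In the remaining case, note that only one strand starts to the right of the $j$-strand, and that no strand crosses the $j$-strand twice. So the $j$-strand has exactly two crossings. It moves to position $\ell$ and back, and both crossings are $\psi_\ell$. The second one involves the strand which started at position $\ell+2$, so $\psi_{\ell+1}$ occurs between them, and it does so exactly once. The other factors between them are dots and crossings $\psi_t$ with $t\leq\ell-2$. They can be moved outwards through the two crossings $\psi_\ell$ without correction terms, because these crossings involve different colours. Outside these two crossings only dots and $\psi_1,\dots,\psi_{\ell-1}$ occur. By (\ref{braid}) the monomial has the third form. This proves 2). It also completes the proof of 1), because the monomials span $E$.

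The two $i$-runs of $\nu$ have numbers $1$ and $m-\ell$. Applying Lemma \ref{dimrec} twice, we get
$$
\dim E=\Bigl(\ell\bigl(\ell_j-(\ell-1)a_{ji}\bigr)+(m-\ell)(\ell_j-\ell a_{ji})\Bigr)\dim H,
$$
which is 3).
\end{proof}

For the rest of this section we assume that $a_{ij}=a_{ji}=-m\leq-2$, and we scale the form so that $(\alpha_i,\alpha_i)=(\alpha_j,\alpha_j)=2$. Then
$$
Q(z,u)=\epsilon\prod_{t=1}^m(z-\xi_tu),
$$
where $\epsilon\in K^\times$ and $\xi_1,\dots,\xi_m$ are nonzero elements of an algebraic closure of $K$. The ring $S$ is free of rank $m$ over $K[u]$, so it embeds in $S[u^{-1}]$. The element $z$ is invertible in $S[u^{-1}]$, because $Q(0,u)$ is a nonzero multiple of $u^m$. We put
$$
\rho:=u^{\ell_j+\ell m}z^{-\ell}\in S[u^{-1}],\qquad c:=\ell_j+\ell(m-1),\qquad D:=c+m-2 .
$$

\begin{lem}\label{structure}
The element $\rho$ lies in $S$, and $\pi$ induces an isomorphism $H\otimes A\cong E$, where $A:=S/\rho S$. The top homogeneous component of $A$ is one dimensional and consists of the forms of degree $D$ in $u,z$.
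\end{lem}

\begin{proof}
Since $H$ is a full matrix algebra, $\ker\pi=H\otimes J$ for an ideal $J$ of $S$. For $\kappa=(i^{\ell-1},j,i,i)$ the cyclotomic relation gives
$$
0=\psi_{\ell-1}\cdots\psi_1y_1^{\ell_j}\psi_1\cdots\psi_{\ell-1}e(\kappa)=y_\ell^{\ell_j}\prod_{k<\ell}Q(y_k,y_\ell)\,e(\kappa).
$$
Multiplying by $\psi_\ell\psi_{\ell+1}$ on the left and by $\psi_\ell$ on the right, and using (\ref{braid}), we see that
$$
X:=u^{\ell_j}\Delta\prod_{k<\ell}Q(y_k,u)\in H\otimes J .
$$
In $H\otimes S[u^{-1}]$ the element $y_\ell-z$ is invertible, and $\Delta=Q(y_\ell,u)(y_\ell-z)^{-1}$. The product $\prod_{k\leq\ell}Q(y_k,u)$ is symmetric in $y_1,\dots,y_\ell$, so it equals $Q(0,u)^\ell$. Hence
$$
X=-Q(0,1)^\ell\sum_{r\geq0}y_\ell^r\otimes u^{\ell_j+\ell m}z^{-r-1}.
$$
The nonzero powers of $y_\ell$ are linearly independent. By (\ref{nonzero}) we can take the coefficient of $y_\ell^{\ell-1}$, and we obtain $\rho\in J$.

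Now $\rho$ is a form of degree $c$ which is not a zero divisor in $S$. If $u$ and $z$ are counted with degree one, then the Hilbert series of $A$ is
$$
(1+T+\dots+T^{m-1})(1+T+\dots+T^{c-1}).
$$
This proves the last statement. It also shows that $\dim H\otimes A=(\ell!)^2mc$, which is $\dim E$ by Lemma \ref{corner}. So $J=\rho S$.
\end{proof}

\begin{lem}\label{functional}
For a form $h(u,z)$ of degree $D$, let $\tau(h)$ be the coefficient of $z^{-1}$ in
$$
z^\ell h(1,z)/Q(z,1)\in K((z^{-1})).
$$
Then $h=0$ in $A$ if and only if $\tau(h)=0$.
\end{lem}

\begin{proof}
The map $\tau$ vanishes on multiples of $Q$, so it is defined on the forms of degree $D$ in $S$. If $h'$ is a form of degree $m-2$, then $\tau(\rho h')$ is the coefficient of $z^{-1}$ in $h'(1,z)/Q(z,1)$, which is $0$. Thus $\tau$ is a linear function on the one dimensional top component of $A$. Since $z$ is invertible modulo $Q(z,1)$ and $D\geq m-1$, we can choose $h$ with $z^\ell h(1,z)\equiv z^{m-1}$ modulo $Q(z,1)$. Then $\tau(h)=\epsilon^{-1}\neq0$, and the lemma follows.
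\end{proof}

Let $\mathsf e_t$, $\mathsf h_t$ and $\sch_{(k,1^q)}$ be the elementary, complete and hook Schur polynomials in $m$ variables. For $k\geq1$ and $0\leq q<m$, the Pieri rule and the hook content formula (\cite[Chapter I]{Mac}) give
\begin{equation}\label{hook}
\sum_{t=0}^q(-1)^{q-t}\mathsf e_t\mathsf h_{k+q-t}=\sch_{(k,1^q)},\qquad
\sch_{(k,1^q)}(1,\dots,1)=\frac{k(k+1)\cdots(k+m-1)}{(k+q)\,q!\,(m-1-q)!}.
\end{equation}

\begin{prop}\label{top}
Suppose that $\ell>m$. The component of $E$ of degree $\ell(\ell-1)+2D$ is nonzero. Let $x$ be a monomial of this degree which starts and ends at $\nu$. Then there are integers $k\geq\ell-m+1$ and $0\leq q<m$, independent of $K$ and $Q$, such that $x=0$ in $\R$ whenever $\sch_{(k,1^q)}(\xi_1,\dots,\xi_m)=0$.
\end{prop}

\begin{proof}
The top degree of $H$ is $\ell(\ell-1)$. By Lemma \ref{structure}, the component in question is the tensor product of the top components of $H$ and $A$. We have
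$$
\Delta=\epsilon\sum_{q=0}^{m-1}y_\ell^{m-1-q}\otimes C_q,\qquad C_q:=\sum_{t=0}^q(-1)^t\mathsf e_t(\xi)u^tz^{q-t},
$$
and $C_0=1$. By Lemma \ref{corner} we can therefore write $x=\sum_{q=0}^{m-1}f_q\otimes C_qu^pz^r$ with $f_q\in H$ homogeneous, where $p$ and $r$ depend only on the formal monomial. By degrees, only the term with $q=D-p-r$ can be nonzero. If this integer does not lie between $0$ and $m-1$, then $x$ is always zero and any $k,q$ will do. Otherwise put $k:=\ell+r-m+1$. Since $Q(z,1)^{-1}=\epsilon^{-1}\sum_{t\geq0}\mathsf h_t(\xi)z^{-m-t}$, we get from (\ref{hook}) that
$$
\tau(C_qu^pz^r)=\epsilon^{-1}\sum_{t=0}^q(-1)^t\mathsf e_t(\xi)\mathsf h_{k+q-t}(\xi)=(-1)^q\epsilon^{-1}\sch_{(k,1^q)}(\xi).
$$
Now apply Lemma \ref{functional}.
\end{proof}

\begin{thm}\label{mainthm2}
Suppose that $a_{ij}=a_{ji}=-m\leq-2$, that $\ell_i>m$, and that $\beta=(\ell_i+1)\alpha_i+\alpha_j$. Then $\R$ has no uniform monomial basis. More precisely, the following statements hold.

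1) Let $Q_{ij}(u,v)=\pm(u-v)^m$. Then no set of monomials is a basis of $\R$ over $\F_p$ for every prime $p$.

2) Let $K$ be any algebraically closed field. Then no set of monomials is a basis of $\R$ over $K$ for every choice of $Q_{ij}$.

3) Let $Q_{ij}(u,v)=\pm(u-v)^m$ with $m\geq3$, and let $\mathcal P$ be a finite set of primes. If $\ell_i$ is large enough, then no set of monomials is a basis of $\R$ over $\F_p$ for every prime $p\notin\mathcal P$.
\end{thm}

\begin{proof}
Monomials are homogeneous, and each lies in a single bi-weight space. So a set of monomials which is a basis for some $K$ and $Q$ contains a monomial $x$ as in Proposition \ref{top}. Let $k\geq2$ and $q$ be the corresponding integers. In each case it suffices to make $\sch:=\sch_{(k,1^q)}$ vanish at $\xi$, because then $x=0$.

The polynomial $\sch$ has non-negative integer coefficients. The term $\xi_1^k\xi_2\cdots\xi_{q+1}$ occurs in it with coefficient $1$, and so does the different term obtained by interchanging $\xi_1$ and $\xi_2$. In 1) we have $\xi=(1,\dots,1)$. The integer $\sch(1,\dots,1)$ is at least $2$, and we take $p$ to be one of its prime divisors. In 2), $\sch$ is not a unit of the Laurent polynomial ring over $K$, so it has a zero $\xi\in(K^\times)^m$. We take $Q(z,u)=\prod_t(z-\xi_tu)$.

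For 3), suppose that all prime divisors of $\sch(1,\dots,1)$ lie in $\mathcal P$. By (\ref{hook}), all but at most one of the $m\geq3$ integers $k,\dots,k+m-1$ have their prime divisors in the finite set $\mathcal P\cup\{p\mid p<m\}$. Two of these integers differ by $1$ or $2$. By St\o rmer's theorem (see \cite{Leh}), there are only finitely many pairs of positive integers which differ by $1$ or $2$ and have their prime divisors in a given finite set. As $k\geq\ell_i-m+1$, this is impossible for large $\ell_i$.
\end{proof}

\begin{examp}\label{five}
In type $A_1^{(1)}$, take $Q_{01}(u,v)=-(u-v)^2$, $\Lam=3\Lam_0$ and $\beta=4\alpha_0+\alpha_1$, so that $\nu=(0,0,0,1,0)$. Put $\eta:=z-u$ and $\zeta:=2u-z$. Then $\zeta=u^2z^{-1}$ in $S[u^{-1}]$, and
$$
E\cong\HH^{(0)}_{3,3}\otimes K[\eta,\zeta]/(\eta^2,\zeta^3),\qquad u=\zeta+\eta,\quad z=\zeta+2\eta,\quad C_1=-\zeta .
$$
The top component of $A$ is spanned by $\eta\zeta^2$. The elements $u^3,u^2z,uz^2,z^3$ are $3,4,5,6$ times $\eta\zeta^2$, and $\zeta u^2,\zeta uz,\zeta z^2$ are $2,3,4$ times $\eta\zeta^2$. So every monomial of degree $12$ in $E$ vanishes in characteristic $2$, $3$ or $5$. The generator $\eta\zeta^2=\zeta^2u$ can be reached by using two factors $\psi_3\psi_4\psi_3$, but such a product is not reduced. Thus there is no conflict with the integral cellular basis of \cite{HM} and \cite{Li}.
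\end{examp}

\bigskip
\section{Comparing the two main results}

We now examine how close Theorem \ref{mainthm1} is to being optimal. For the algebras of Section 3 we have $b_i=\ell_i+1$ and $m_i=m$. Each of the two inequalities in (\ref{cond}) at $i$ is then equivalent to $\ell_i\leq m$, and the condition at $j$ always holds. Hence Theorems \ref{mainthm1} and \ref{mainthm2} give the following.

\begin{cor}
Suppose that $a_{ij}=a_{ji}\leq-2$ and $\beta=(\ell_i+1)\alpha_i+\alpha_j$. Then $\R$ has a uniform monomial basis if and only if (\ref{cond}) holds. In particular, for every value $m_i\geq2$, the existence of a uniform monomial basis fails if either inequality in (\ref{cond}) is weakened by one.
\end{cor}

\begin{cor}\label{iff}
Suppose that the Cartan matrix is symmetric and has no entry equal to $-1$. For $\beta=\sum_ib_i\alpha_i$ the following are equivalent.

1) $\R[\gamma]$ has a uniform monomial basis for all $\Lam$ and all $0\leq\gamma\leq\beta$.

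2) $\R[\gamma]$ has a uniform basis of standard monomials for all $\Lam$ and all $0\leq\gamma\leq\beta$.

3) $b_i\leq1-a_{ij}$ whenever $a_{ij}<0$ and $b_j>0$.
\end{cor}

\begin{proof}
Condition 3) passes from $\beta$ to $\gamma$, so it implies 2) by Theorem \ref{mainthm1}. Clearly 2) implies 1). If 3) fails for $i,j$, put $m=-a_{ij}$. Then Theorem \ref{mainthm2} applies to $\gamma=(m+2)\alpha_i+\alpha_j\leq\beta$ and any $\Lam$ with $\ell_i=m+1$, so 1) fails.
\end{proof}

Finally, we show that Example \ref{five} has the smallest possible height.

\begin{prop}\label{four}
If $\beta$ has height at most four, then $\R$ has a uniform monomial basis, for every symmetrizable Cartan matrix and every $\Lam$.
\end{prop}

\begin{proof}
By Theorem \ref{mainthm1} we may assume that $\beta=3\alpha_i+\alpha_j$ and $a_{ij}=-1$. By Lemmas \ref{firstrun} and \ref{estimate}, (\ref{bad}) can occur only for $t=4$, and only if the first $i$-run of $\mu=w\nu$ has a positive number and the second has a negative number. For $\mu=(i,j,i,i)$ these numbers are $\ell_i$ and $\ell_i-2$. For $\mu=(i,i,j,i)$ they are $\ell_i-1$ and $\ell_i-3$. So for given $\Lam$ there is at most one exceptional word $\mu$, namely $(i,j,i,i)$ if $\ell_i=1$ and $(i,i,j,i)$ if $\ell_i=2$.

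Theorem \ref{span} gives a uniform monomial basis of $e(\kappa)\R e(\nu)$ whenever $\kappa$ is not exceptional. The anti-automorphism which fixes the generators takes monomials to monomials. Hence only $e(\mu)\R e(\mu)$, with $\mu$ exceptional, remains.

If $\ell_i=1$, then Lemma \ref{dimrec} gives
$$
d(\mu,\mu)=d(jii,iji)-2d(iji,iji)=2\ell_j-2\ell_j=0 .
$$
If $\ell_i=2$, then Lemma \ref{corner} applies with $m=1$, and $S\cong K[u]$. So $e(\mu)\R e(\mu)$ is a graded quotient of $\HH^{(0)}_{2,2}\otimes K[u]$ of dimension $4\ell_j$, and it must be $\HH^{(0)}_{2,2}\otimes K[u]/(u^{\ell_j})$. It has the basis $\psi_1^qy_1^ry_3^pe(\mu)$, where $q,r\in\{0,1\}$ and $0\leq p<\ell_j$.
\end{proof}

\begin{rem}
Our results do not classify all the algebras $\R$ which have a uniform monomial basis. Every counterexample above uses a multiple edge, and we do not know whether there is one of simply-laced type. We also have no counterexample in which $\ell_i\geq b_i$ for all $i$. Theorem \ref{mainthm2} leaves open the possibility of explicit bases which depend on $K$ and the $Q_{ij}$, or which use non-reduced products.
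\end{rem}

\bigskip
\begin{thebibliography}{99}

\bibitem{AK} {\sc S.~Ariki and K.~Koike}, {\em A Hecke algebra of $(\Z/r\Z)\wr S_n$ and construction of its irreducible representations}, Adv. Math., {\bf 106} (1994), 216--243.

\bibitem{HL} {\sc J.~Hu and X.~Liang}, {\em On the structure of cyclotomic nilHecke algebras}, arXiv:1709.08760.

\bibitem{HM} {\sc J.~Hu and A.~Mathas}, {\em Graded cellular bases for the cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, Adv. Math., {\bf 225} (2010), 598--642.

\bibitem{HS} {\sc J.~Hu and L.~Shi}, {\em Graded dimensions and monomial bases for the cyclotomic quiver Hecke algebras}, arXiv:2108.05508.

\bibitem{KK} {\sc S.-J.~Kang and M.~Kashiwara}, {\em Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math., {\bf 190} (2012), 699--742.

\bibitem{KL} {\sc M.~Khovanov and A.~D.~Lauda}, {\em A diagrammatic approach to categorification of quantum groups I}, Represent. Theory, {\bf 13} (2009), 309--347.

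\bibitem{Leh} {\sc D.~H.~Lehmer}, {\em On a problem of St\o rmer}, Illinois J. Math., {\bf 8} (1964), 57--79.

\bibitem{Li} {\sc G.~Li}, {\em Integral basis theorem of cyclotomic Khovanov--Lauda--Rouquier algebras of type $A$}, arXiv:1412.3747.

\bibitem{Mac} {\sc I.~G.~Macdonald}, {\em Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem{MT} {\sc A.~Mathas and D.~Tubbenhauer}, {\em Cellularity of KLR and weighted KLRW algebras via crystals}, arXiv:2309.13867.

\bibitem{Rou} {\sc R.~Rouquier}, {\em $2$-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{SVV} {\sc P.~Shan, M.~Varagnolo and E.~Vasserot}, {\em On the center of quiver Hecke algebras}, Duke Math. J., {\bf 166} (2017), 1005--1101.

\end{thebibliography}
\end{document}
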